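\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.2in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand\E{\operatorname{\mathbb E}}
\newcommand\PP{\operatorname{\mathbb P}}
\newcommand\Z{\mathbb Z}
\newcommand\R{\mathbb R}
\newcommand\SG{\mathcal S}
\newcommand\cA{\mathcal A}
\newcommand\cB{\mathcal B}
\newcommand\ee{\mathbf e}
\newcommand\dd{\,\mathrm d}
\newcommand\gr{\operatorname{gr}}
\newcommand\ord{\operatorname{ord}}
\newcommand\id{\mathrm{id}}

\begin{document}
\title{On the Joint Local Limit Law of Permutation Pattern Counts}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the probability that a uniformly random permutation of length $n$ contains exactly prescribed numbers of copies of all patterns of length at most $k$. For every fixed $k$ we prove a joint local limit theorem for these numbers, with error $O(n^{-1/2})$. After a triangular polynomial change of variables, the point probabilities are described by a smooth density on a space whose dimension is the number of non-trivial Lyndon permutations of length at most $k$. This refines the joint central limit theorem of Janson, Nakamura and Zeilberger, and includes all the directions in which their limit degenerates. We also obtain a Gaussian local limit theorem for every single pattern, and show that the number of $3$-balanced permutations of admissible length $n$ is asymptotic to a positive constant times $n!\,n^{-11}$.
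\end{abstract}

\section{Introduction}

Let $\SG_n$ be the set of permutations of $[n]=\{1,\dots,n\}$. For a \emph{pattern} $\sigma\in\SG_k$, of length $|\sigma|=k$, let $X_\sigma(\pi)$ count the subsequences of $\pi\in\SG_n$ whose entries are in the same relative order as $\sigma$. The list of all $X_\sigma(\pi)$ with $|\sigma|\le k$ is the \emph{$k$-profile} of $\pi$. We take $\pi$ uniformly at random, keep $k$ fixed, and let $n\to\infty$.

B\'ona \cite{Bona} showed that each $X_\sigma$ is asymptotically normal, and Hofer \cite{Hofer} obtained rates of convergence. Janson, Nakamura and Zeilberger \cite{JNZ} proved that the variables $(X_\sigma-\E X_\sigma)/n^{|\sigma|-1/2}$ have a joint normal limit. This limit is very degenerate, since the $k!$ patterns of length $k$ span only $(k-1)^2$ dimensions. Even-Zohar \cite{EZ} found the orders of magnitude of all the remaining linear combinations.

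Less is known on finer scales. For inversions there is a product formula, and local limit theorems are available, even for words \cite{CJZ}. For general $k$, the closest result that we know is due to Schein \cite{Schein}. He determined, up to constant factors, the probability that all counts of length $k$ lie within $Cn^{k-1}$ of a typical target. Beniamini, Lavee and Linial \cite{BLL} studied permutations in which these counts are exactly equal. They constructed them for $k=3$ and showed that there are none for $k\ge4$.

We will replace the window $n^{k-1}$ by a single lattice point, and the constant factors by an asymptotic formula. The $k$-profile is determined by the vector $X\in\Z^d$ of counts of the Lyndon permutations of lengths $2,\dots,k$. Our main result, Theorem~\ref{Tmain}, states that
\[
 \PP(X=m)=n^{-D_k}\bigl(\rho(v_n(m))+O(n^{-1/2})\bigr)\qquad\text{uniformly in }m\in\Z^d.
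\]
Here $v_n$ is a triangular polynomial map and $\rho$ is a smooth probability density. Exactly $(k-1)^2$ of the coordinates are of first order, and these are the normal variables of \cite{JNZ}. The others belong to higher Wiener chaoses. For one pattern, or for several patterns of distinct lengths, no change of variables is needed and the density is normal (Theorem~\ref{Tnormal}).

The model for such a statement is the joint local limit theorem for subgraph counts of Sah, Sawhney and Zhu \cite{SSZ}, which also uses a triangular change of variables. It builds on work of Berkowitz \cite{Berk} and of Sah and Sawhney \cite{SS}, and we borrow from these papers the combination of decoupling and Taylor expansion. For graphs, suitable coordinates come from an orthogonal expansion and have a normal limit. For permutations, we have to prove that suitable coordinates exist, and their limit is not normal.

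In Section~\ref{Skernels}, we give a test for whether the kernel of a statistic is a sum of products. In Section~\ref{Scoord}, we construct the coordinates. In Section~\ref{Sfourier}, we estimate their characteristic function. The limit theorems and some examples are in Section~\ref{Slocal}, and Section~\ref{Sconcl} has some final remarks.

\section{Kernels and their decompositions}\label{Skernels}

Throughout, $Q=[0,1]^2$, $\lambda$ is Lebesgue measure on $Q$, and $\ee(x)=e^{2\pi\mathrm ix}$. We generate $\pi$ as the pattern formed by independent uniform points $W_1,\dots,W_n\in Q$. The letters $c,C$ without subscripts denote positive constants independent of $n$.

\subsection{Lyndon permutations}

The direct sum $\alpha\oplus\beta$ places $\beta$ above and to the right of $\alpha$. Every permutation is uniquely a direct sum of \emph{blocks} that cannot be split further. Order the possible blocks by length, and then lexicographically. A permutation is \emph{Lyndon} if its word of blocks is lexicographically smaller than each of its proper suffixes. Those of lengths $2$ and $3$ are $21,132,231,312,321$.

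Let $f_\sigma(w_1,\dots,w_k)$ be the symmetric indicator that $k$ points form $\sigma\in\SG_k$. For a probability measure $\mu$ on $Q$ with atomless marginals, put
\[
 p_\sigma(\mu)=\frac1{k!}\int f_\sigma\dd\mu^{\otimes k}.
\]
Let $\cA_k$ be the linear span of the functions $p_\sigma$ with $|\sigma|\le k$, and let $\cB_k$ be the algebra that they generate. The union $\cA=\bigcup_k\cA_k$ is an algebra, and $p_1=1$.

We use the following theorem of Vargas \cite{Vargas}; see also \cite{GKMP}. \emph{Each $X_\tau$ is a linear combination of products of Lyndon counts, including $X_1=n$, of total length at most $|\tau|$. The same holds for the $p_\tau$.} (Multiply the counts of the Lyndon factors of $\tau$. Each pattern that appears is shorter than $\tau$, or has fewer blocks, or is a shuffle of the factors, and $\tau$ is the largest such shuffle \cite[Theorem 6.1]{Reut}.) In particular, for $s\ge2$,
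\begin{equation}\label{vargas}
 \cA_s\subset\operatorname{span}\{p_\sigma:\sigma\in\SG_s\text{ Lyndon}\}+\cB_{s-1}.
\end{equation}

\subsection{Testing for decomposability}

A \emph{labelled pattern} on a finite set $I$ is a pair of linear orders on $I$. Points $w_i=(x_i,y_i)\in Q$, $i\in I$, with distinct abscissas and distinct ordinates determine one. Write $1_\gamma$ for the indicator that they determine $\gamma$. A \emph{kernel} is a function $g=\sum_\gamma g_\gamma1_\gamma$, where the $g_\gamma$ are polynomials. It is an \emph{order function} if all $g_\gamma$ are constant. Derivatives and substitutions are applied to each $g_\gamma$ separately.

A kernel on $[s]$ is \emph{decomposable} if it is a finite sum of products $a(w_J)b(w_{[s]\setminus J})$ of kernels, with $\emptyset\ne J\ne[s]$. We write $g\equiv g'$, and say that $g$ and $g'$ are \emph{congruent}, if $g-g'$ is decomposable. For $s=1$, only $0$ is decomposable. If we expand a kernel in monomials, with order functions as coefficients, then it is decomposable if and only if every coefficient is.

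A \emph{system} $\Gamma$ on $I$ is a finite set of points with distinct abscissas and distinct ordinates, each with a colour in $I$ and a sign. For $J\subset I$, choose one point of each colour in $J$, and take the resulting labelled pattern multiplied by the product of the signs. Let $\chi_J$ be the formal sum over all such choices, with $\chi_\emptyset=1$, and let $\chi(\Gamma)=\sum_J\chi_J$. Multiply labelled patterns by $\oplus$ if their label sets are disjoint, and let the product be $0$ otherwise. Then
\[
 \chi(\Gamma\oplus\Gamma')=\chi(\Gamma)\chi(\Gamma').
\]
Call $\Gamma$ \emph{primitive} if $\chi_J=0$ whenever $\emptyset\ne J\ne I$. If $\chi_I=\sum_\gamma a_\gamma\gamma$ and $g$ is a kernel on $I$, define the polynomial
\[
 P_\Gamma g=\sum_\gamma a_\gamma g_\gamma .
\]

\begin{lemma}\label{Ltest}
\textup{(a)} A kernel $g$ on $[s]$ is decomposable if and only if $P_\Gamma g=0$ for every primitive $\Gamma$.

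\textup{(b)} There are primitive systems $\Gamma_\sigma$ such that the integer matrix $(P_{\Gamma_\sigma}f_\tau)$, indexed by the Lyndon permutations in $\SG_s$, is unitriangular in a suitable order.

\textup{(c)} For every $\sigma\in\SG_s$ there is a primitive $\Gamma$ with $P_\Gamma f_\sigma=1$.
\end{lemma}

\begin{proof}
If $\Gamma$ is primitive with $\chi=1+p$, then reversing the signs of one colour gives a system $\bar\Gamma$ with $\chi=1-p$.

Let $\alpha$ be a labelled pattern on $I$ with one block. Start with the points of $\alpha$, all positive, and go through the non-empty proper subsets $J\subset I$ in order of increasing size. When we reach $J$, the points with colours in $J$ form a primitive system $\Gamma'$ on $J$. Append $\bar\Gamma'$ by a direct sum. This multiplies $\chi$ by $1-\chi_J$. It therefore removes $\chi_J$, affects only supersets of $J$, and changes $\chi_I$ only by patterns with at least two blocks. We end with a primitive system whose $\chi_I$ is $\alpha$ plus patterns with at least two blocks. This proves (c) when $\sigma$ has one block. Otherwise the reverse of $\sigma$ has one block, and we reflect its system.

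Next we take commutators, as in the Magnus expansion of a free group. For primitive systems on disjoint sets,
\[
 \chi(\Gamma\oplus\Gamma'\oplus\bar\Gamma\oplus\bar\Gamma')=(1+p)(1+q)(1-p)(1-q)=1+pq-qp.
\]
Hence every bracketing of the blocks of a labelled pattern gives a primitive system whose $\chi_I$ is that iterated commutator plus patterns with more blocks. The standard bracketing of a Lyndon word expands as the word itself plus lexicographically larger rearrangements \cite[Theorem 5.1]{Reut}. This proves (b).

In (a), necessity holds because $P_\Gamma(ab)$ is the product of the pairings of $a$ with $\chi_J$ and of $b$ with $\chi_{[s]\setminus J}$. For sufficiency we may assume that $g$ is an order function. Call $\gamma$ \emph{initial} if the label $1$ is in its first block. If it is not, write $\gamma=\alpha\oplus\beta$ with $\beta$ initial. Then $1_\alpha1_\beta$ is $1_\gamma$ plus indicators of patterns that have fewer blocks, or have equally many blocks and the label $1$ in an earlier one. By induction, $g\equiv\sum b_\gamma1_\gamma$ with all $\gamma$ initial. If some $b_\gamma\ne0$, choose such a $\gamma$ with the most blocks. The left-nested commutator of its blocks contains $\gamma$ and no other initial pattern, so the corresponding system has $P_\Gamma g=b_\gamma\ne0$.
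\end{proof}

\subsection{Kernels of pattern densities}

Call a function on $Q^s$ \emph{canonical} if its integral in each of the $s$ points vanishes. Every $T\in\cA$ has the form $\int f\dd\mu^{\otimes m}$, with $f$ a symmetric order function and $m$ as large as we please. The Hoeffding decomposition of $f$ gives a finite expansion
\begin{equation}\label{taylor}
 T(\mu)=\sum_{s\ge0}\frac1{s!}\int T^{(s)}\dd\mu^{\otimes s}
\end{equation}
with symmetric canonical kernels $T^{(s)}$. They are unique, as is seen by taking $\mu=(1+h)\lambda$. The kernel $T^{(s)}$ is the canonical projection of
\[
 F_s=\frac{m!}{(m-s)!}\int f\dd w_{s+1}\cdots\mathrm dw_m .
\]
Thus $T^{(s)}\equiv F_s$ for $s\ge2$, while $T^{(1)}-F_1$ is constant. The \emph{order} $\ord T$ is the least $r$ with $T^{(r)}\ne0$, and this $T^{(r)}$ is the \emph{leading kernel} of $T$.

By uniqueness,
\begin{equation}\label{product}
 (TT')^{(s)}=\sum_{J\subset[s]}T^{(|J|)}(w_J)\,T'^{(s-|J|)}(w_{[s]\setminus J}).
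\end{equation}
If $T(\lambda)=T'(\lambda)=0$, all kernels of $TT'$ are therefore decomposable. It follows that $B^{(s)}\equiv0$ whenever $B\in\cB_k$ and $s>k$. Also, $p_\sigma^{(s)}\equiv f_\sigma$ when $|\sigma|=s\ge2$.

\begin{lemma}\label{Ljump}
Let $T\in\cA$ and $s\ge1$.

\textup{(a)} If $T^{(s+1)}\equiv0$, then $T^{(s)}$ is congruent to an order function.

\textup{(b)} If $T^{(s)}$ is congruent to an order function, then $T^{(1)}(x,y)$ has degree less than $s$ in $x$.
\end{lemma}

\begin{proof}
For a kernel $g$ on $[s+1]$ and $i\le s$, let
\[
 J_ig=\int_0^1\bigl[g(w_1,\dots,w_s,(x_i+,y))-g(w_1,\dots,w_s,(x_i-,y))\bigr]\dd y .
\]
The operator $J_i$ preserves decomposability. Indeed, a product has no jump unless $i$ and $s+1$ belong to the same factor, and in that case $J_i$ acts on this factor alone.

When $x_i$ moves without crossing the other fixed points, $f$ changes only if $x_i$ crosses one of the $m-s$ integrated points. Hence $\partial F_s/\partial x_i=-J_iF_{s+1}$, and there is a similar identity for $y_i$. In case (a), all first derivatives of $F_s$ are thus decomposable. So is $\sum_i(x_i\partial_{x_i}+y_i\partial_{y_i})F_s$, and hence so is each homogeneous part of $F_s$ of positive degree. This proves (a).

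The operator $\partial=\sum_i\partial_{x_i}$ commutes with $J=\sum_iJ_i$. Consequently $\partial^sF_1=\pm J^{s-1}\partial F_s$. In case (b) this is a decomposable kernel of one point, so it is $0$.
\end{proof}

\section{Choosing coordinates for the profile}\label{Scoord}

\subsection{Removing decomposable leading terms}

We want coordinates whose leading kernels are independent modulo decomposable kernels. The next lemma shows that a decomposable leading kernel can always be cancelled using shorter patterns only. For a subalgebra $\cB\subset\cA$, let $\gr\cB$ be the graded space with components $\{B^{(r)}:B\in\cB,\ \ord B\ge r\}$.

\begin{lemma}\label{Lhopf}
If $T\in\cA_k+\cB_{k-1}$ has a decomposable leading kernel, then this kernel belongs to $\gr\cB_{k-1}$.
\end{lemma}

\begin{proof}
Write $\cB=\cB_{k-1}$. The symmetric kernels form a commutative graded algebra $K$ under the product in \eqref{product}. Let $\Pi=\prod_i(1-\E_{x_i})(1-\E_{y_i})$, where $\E_x$ is integration in $x$. This is a projection and an algebra homomorphism. Let $G$ be its image and $N$ its null space. A symmetric kernel is in $N$ exactly when it is a sum of kernels each of which is independent of some coordinate. Let $G_+$ be the part of $G$ of positive degree. Symmetrizing and applying $\Pi$ shows that a decomposable element of $G$ lies in $G_+^2$.

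\emph{Step 1: leading kernels lie in $G$.} Let $h$ be smooth with integral $0$. Transform $(1+\varepsilon h)\lambda$ by its two marginal distribution functions. This changes no pattern density, and the new measure has density $1+\varepsilon\Pi h+O(\varepsilon^2)$. If $g$ is a leading kernel of order $r$, comparing the terms in $\varepsilon^r$ in \eqref{taylor} gives $\int g\,h^{\otimes r}=\int g\,(\Pi h)^{\otimes r}$. Hence $g=\Pi g$. In particular, $\gr\cB$ is a subalgebra of $G$.

\emph{Step 2: a coproduct.} For $g\in K$ on $a+b$ points, let $\Delta_{a,b}g$ be the function of $a$ points and $b$ points that is given by the polynomial $g_{\alpha\oplus\beta}$ when they form the patterns $\alpha$ and $\beta$. Then $\Delta=\sum\Delta_{a,b}$ is a coassociative algebra homomorphism $K\to K\otimes K$. If a kernel is independent of a coordinate, so is its image under $\Delta_{a,b}$. Hence $(\Pi\otimes\Pi)\Delta$ vanishes on $N$, and it defines a coassociative algebra homomorphism $G\to G\otimes G$. Let $\bar\Delta$ be its part with $a,b\ge1$.

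\emph{Step 3.} We claim that
\begin{equation}\label{sub}
 \bar\Delta g\in\gr\cB\otimes\gr\cB
\end{equation}
whenever $g$ is the leading kernel of some $T\in\cA_k+\cB$, of order $r\ge1$.

Fix $0<t<1$, and let $\mu,\nu$ have uniform marginals. Let $\mu*\nu$ be the probability measure that is a copy of $\mu$ of mass $t^2$ on $[0,t]^2$, a copy of $\nu$ of mass $(1-t)^2$ on $[t,1]^2$, and Lebesgue measure on the two other rectangles. Sample $j$ points from it, and condition on the rectangles that contain them. A point in an off-diagonal rectangle can be generated by taking one coordinate from a fresh $\mu$-point and the other from a fresh $\nu$-point. So the conditional probability of a pattern lies in $\cA_j\otimes\cA_j$ as a function of $(\mu,\nu)$. It lies in $\cA_{j-1}\otimes\cA_{j-1}$ if both diagonal squares are occupied, and otherwise it depends on only one of $\mu,\nu$. Therefore
\[
 T(\mu*\nu)=u(\mu)+u'(\nu)+\sum_{i,j}b_{ij}B_i(\mu)B_j(\nu)
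\]
for some functions $u,u'$ and some $B_i\in\cB$ with $B_i(\lambda)=0$. By a linear change, we may assume that the leading kernels of the $B_i$ are linearly independent.

Take $\mu=(1+\varepsilon h)\lambda$ and $\nu=(1+\varepsilon'h')\lambda$, where $h=\Pi h$ and $h'=\Pi h'$ are bounded. Compare the monomials $\varepsilon^a\varepsilon'^b$ with $a,b\ge1$. On the left there are none with $a+b<r$. By Step 1 and the independence of the leading kernels, $b_{ij}=0$ whenever $\ord B_i+\ord B_j<r$. The monomials with $a+b=r$ now give
\[
 (L_t\otimes L'_t)\bar\Delta g\in\gr\cB\otimes\gr\cB ,
\]
where $L_t$ and $L'_t$ are the maps induced on $G\cong K/N$ by the substitutions $w\mapsto tw$ and $w\mapsto(t,t)+(1-t)w$. These substitutions and their inverses preserve $N$, so $L_t$ and $L'_t$ are invertible. Thus $(\id\otimes L'_t)\bar\Delta g\in G\otimes\gr\cB$ for $0<t<1$. This expression is polynomial in $t$, and $t=0$ gives $\bar\Delta g\in G\otimes\gr\cB$. In the same way, $t=1$ gives $\bar\Delta g\in\gr\cB\otimes G$. This proves \eqref{sub}.

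\emph{Step 4.} We finish with the standard argument for the first Eulerian idempotent; cf.\ \cite[Chapter 3]{Reut}. For $g\in G_+$, let $m_j(g)$ be obtained by iterating $\bar\Delta$ to get $j$ tensor factors and multiplying them, so that $m_1(g)=g$. For each integer $q\ge1$, the convolution power $g\mapsto\sum_{j\ge1}\binom qjm_j(g)$ is multiplicative, since $G$ is commutative. It is a polynomial in $q$ without constant term, so on $G_+^2$ it is divisible by $q^2$. For our decomposable $g$, the coefficient of $q$ thus vanishes:
\[
 g=\sum_{j\ge2}\frac{(-1)^j}{j}\,m_j(g).
\]
By \eqref{sub}, which applies also to the elements of $\gr\cB$, the right side lies in $\gr\cB$.
\end{proof}

\subsection{Regular families}

Consider $T_1,\dots,T_d\in\cA$ with orders $c_i\ge1$, together with integers $k_i\ge c_i$. We call the family \emph{regular} if the following hold for all $i$ and all $s\ge1$.
\begin{itemize}
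\item[(R1)] $T_i^{(s)}\equiv0$ if $s>k_i$, and $T_i^{(k_i)}$ is congruent to an order function.
\item[(R2)] No non-trivial linear combination of the $T_i^{(s)}$ with $c_i\le s<k_i$ is congruent to an order function.
\item[(R3)] If $|z_i|<1$ and $\sum_{i:k_i=s}z_iP_\Gamma T_i^{(s)}\in\Z$ for all primitive $\Gamma$, then all these $z_i$ vanish.
\end{itemize}

List the Lyndon permutations of lengths $2,\dots,k$ as $\sigma_1,\dots,\sigma_d$, in order of non-decreasing length, and put $k_i=|\sigma_i|$.

\begin{proposition}\label{Pcoord}
There are $T_i\in\cA$ with $T_i(\lambda)=0$ and
\begin{equation}\label{tri}
 T_i\in p_{\sigma_i}+\operatorname{span}\{p_{\sigma_j}:j<i,\ k_j=k_i\}+\cB_{k_i-1}
\end{equation}
whose leading kernels of each order are linearly independent modulo decomposable kernels. Every family with these properties is regular.
\end{proposition}

\begin{proof}
For any $T_i$ of the form \eqref{tri}, the kernel $T_i^{(k_i)}$ is congruent to $f_{\sigma_i}$ plus a combination of earlier $f_{\sigma_j}$ of the same length. By Lemma~\ref{Ltest}(b), it is not decomposable, so $\ord T_i\le k_i$.

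Given $T_1,\dots,T_{i-1}$, start with $T=p_{\sigma_i}-p_{\sigma_i}(\lambda)$. Let $r=\ord T$, and suppose that $T^{(r)}$ is congruent to a combination (possibly zero) of leading kernels of earlier $T_j$ of order $r$. Subtract that combination of the $T_j$. The $r$th kernel is now decomposable, so by Lemma~\ref{Lhopf} we can cancel it by subtracting an element of $\cB_{k_i-1}$ of order at least $r$. The form \eqref{tri} is preserved and the order increases. The process therefore stops, and we let $T_i$ be the result.

Condition (R1) is immediate from \eqref{tri}. In (R3), Lemma~\ref{Ltest}(b) shows that the coefficients of the $f_{\sigma_j}$ in the combination are integers. The last non-zero $z_i$ would then be an integer, which is impossible.

For (R2), we show by induction on $s$ that the $T_i^{(s)}$ with $c_i\le s\le k_i$ are independent modulo decomposable kernels. This holds for $s=1$ by assumption. If it holds for $s$, then so does (R2). Indeed, for $2\le s\le k$, \eqref{vargas} shows that every symmetric order function is congruent to a combination of the $T_i^{(s)}$ with $k_i=s$. For $s=1$, a canonical constant is zero.

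Now let $T=\sum z_iT_i$, summed over $c_i\le s+1\le k_i$, and suppose that $T^{(s+1)}\equiv0$. By Lemma~\ref{Ljump}(a) and (R2) for $s$, we have $z_i=0$ when $c_i\le s$. The remaining terms all have order $s+1$, so their coefficients vanish by assumption.
\end{proof}

\subsection{From densities to counts}

For a symmetric function $h$ on $Q^s$, put $U_n(h)=\sum_{I}h(W_I)$, summed over the $s$-element subsets of $[n]$. Let $\ord T=r\ge1$. We say that a statistic $Y$ \emph{represents $T$ with weight $k$} if it is a finite sum
\begin{equation}\label{rep}
 Y=\sum_{s,\ell}n^{k-\ell}\,U_n(h_{s,\ell}),\qquad \ell\ge s\ge0,\quad \ell\ge(s+r)/2,
\end{equation}
where $s,\ell$ are integers, each $h_{s,\ell}$ is a bounded symmetric canonical function on $Q^s$ that does not depend on $n$, and $h_{s,s}=T^{(s)}$.

For example, let $T=\sum_{\sigma\in\SG_k}z_\sigma(p_\sigma-p_\sigma(\lambda))$. The Hoeffding decomposition gives
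\begin{equation}\label{linear}
 \sum_{\sigma\in\SG_k}z_\sigma(X_\sigma-\E X_\sigma)=\sum_{s=r}^k\frac{(n-s)!}{(n-k)!}\,U_n(T^{(s)}),
\end{equation}
so this statistic represents $T$ with weight $k$.

For polynomials in the densities we use another construction. Let $\mu_\pi$ be obtained by spreading mass $1/n$ uniformly over a very short segment of slope $1$ through each $W_j$. Its pattern densities depend only on $\pi$.

\begin{lemma}\label{Lrep}
If $T(\lambda)=0$, then $n^kT(\mu_\pi)$ represents $T$ with weight $k$.
\end{lemma}

\begin{proof}
Insert $\mu_\pi$ in \eqref{taylor} and let the length of the segments tend to $0$. The $m$th term, where $m\ge r$, becomes $n^{-m}/m!$ times a sum over $(j_1,\dots,j_m)\in[n]^m$. Group the tuples according to which indices coincide. The tuples of distinct indices contribute $n^{-m}U_n(T^{(m)})$.

Any other partition of $[m]$, with $b<m$ classes of which $u$ are singletons, contributes a sum over distinct indices of a bounded function of $b$ points. By dominated convergence, this function has integral zero in each singleton variable. Its Hoeffding components therefore involve $s\ge u$ points. Summing over the other $b-s$ indices gives a polynomial in $n$ of degree $b-s$. So we obtain terms $n^{-\ell}U_n(h)$ with $\ell\ge s+m-b>s$. Since $m-b\ge(m-u)/2\ge(m-s)/2$, we also have $\ell\ge(s+r)/2$.
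\end{proof}

\section{Estimating characteristic functions}\label{Sfourier}

In this section $T_1,\dots,T_d$ is a regular family, and $Y_i$ represents $T_i$ with weight $k_i$. Put
\[
 a_i=k_i-c_i/2,\qquad D=\sum_ia_i,\qquad V_n=(n^{-a_i}Y_i)_{i=1}^d,\qquad \varphi_n(t)=\E\ee(t\cdot V_n).
\]

We will use a standard moment bound. Suppose that variables $h_I$, indexed by $r$-subsets of $[n]$, have uniformly bounded moments. Suppose also that $h_I$ depends, apart from a common independent input, only on independent variables indexed by $I$, and has mean zero in each of them. If we sum over the sets $I$ that meet each of $s\ge0$ given disjoint sets of size $M$, then
\begin{equation}\label{moment}
 \Bigl\|\sum h_I\Bigr\|_p=O\bigl(M^{s/2}n^{(r-s)/2}\bigr)\qquad(p<\infty).
\end{equation}
Indeed, in the expansion of an even moment, a term vanishes unless every index in it occurs at least twice.

\subsection{Small frequencies}

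Let $I_s$ be the $s$-fold Wiener--It\^o integral with respect to white noise on $Q$; see \cite{Janson}. For smooth $F$, let $\|F\|=\max_{|\beta|\le8}\sup_x|\partial^\beta F(x)|/(1+|x|)^4$.

\begin{lemma}\label{Lsmall}
There are a random vector $V$ and a linear functional $\Lambda$, with $|\Lambda(F)|\le C\|F\|$, such that
\[
 \E F(V_n)=\E F(V)+n^{-1/2}\Lambda(F)+O(\|F\|/n).
\]
Here $V_i=\sum I_s(h_{s,\ell})/s!$, summed over the terms of \eqref{rep} for $Y_i$ with $\ell=(s+c_i)/2$.
\end{lemma}

\begin{proof}
We use Lindeberg's replacement method twice; cf.\ \cite{Gotze}. For a bounded symmetric canonical $h$ on $Q^s$, define
\[
 H_{j,u}(h)=\sum_{J\subset[j],\,|J|\le s}n^{-|J|/2}u^{(s-|J|)/2}\,\frac{I_{s-|J|}(h(W_J,\cdot))}{(s-|J|)!},
\]
where the noise is independent of the $W_i$. We apply this componentwise to a finite family $h$. For $0\le u\le1$, all moments are bounded, by \eqref{moment}. The variables $H_j=H_{j,1-j/n}$ interpolate between $H_0(h)=I_s(h)/s!$ and $H_n(h)=n^{-s/2}U_n(h)$.

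Let $H^-=H_{j-1,1-j/n}$ and $Z(w)=H^-(h(w,\cdot))$. With $I'$ defined by an independent noise,
\begin{align*}
 H_j(h)&=H^-(h)+n^{-1/2}Z(W_j),\\
 H_{j-1}(h)&\overset{\mathrm d}=H^-(h)+\sum_{r\ge1}\frac{n^{-r/2}}{r!}\,I'_r\bigl(H^-(h(w_1,\dots,w_r,\cdot))\bigr).
\end{align*}
Condition on the first noise and on $W_1,\dots,W_{j-1}$. Both increments then have mean zero, and their second moments agree up to $O(n^{-2})$ in every $L^p$. The third moments of the Gaussian increment are $O(n^{-2})$, because its first term is normal. Taylor's formula gives
\begin{equation}\label{lind}
 \E F(H_j(h))-\E F(H_{j-1}(h))=\frac{n^{-3/2}}6\int\E F'''(H^-(h))[Z(w)^{\otimes3}]\dd w+O(n^{-2}),
\end{equation}
for every $F$ whose first four derivatives have a given polynomial bound.

Summing shows that $\E F(H_j(h))$, and hence also $\E F(H^-(h))$, is within $O(n^{-1/2})$ of $\E F(H_0(h))$, uniformly in $j$. Apply this to the family $(h,h(w,\cdot))$ and the test function $(x,z)\mapsto F'''(x)[z^{\otimes3}]$. It follows that the integral in \eqref{lind} is within $O(\|F\|n^{-1/2})$ of a quantity that is independent of $j$ and $n$. Summing \eqref{lind} again proves the expansion for $H_n(h)$.

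Finally, \eqref{rep} gives $V_n=L_0H_n(h)+n^{-1/2}L_1H_n(h)+O(n^{-1})$ in every $L^p$, for a fixed family $h$ and fixed linear maps $L_0,L_1$. One more Taylor expansion completes the proof.
\end{proof}

\subsection{Multilinear forms}

For a real polynomial $P$ on a unit cube, let $b(P)=\min_{m\in\Z}\sup|P-m|$. If $U$ is uniform on the cube and the degree and dimension are bounded, then
\begin{equation}\label{poly}
 \E\bigl(1-\cos2\pi P(U)\bigr)\ge c\min(1,b(P))^2 .
\end{equation}
For small $b(P)$ this follows from the equivalence of norms. For $b(P)$ in a compact subset of $(0,\infty)$ it follows by compactness. For large $b(P)$ it follows because $\E\ee(P(U))\to0$ uniformly as the non-constant part of $P$ grows, by van der Corput's estimate \cite[Chapter VIII]{Stein}.

\begin{lemma}\label{Lsep}
For each $s$ there is a finite set of primitive systems with the following property. Let $\kappa=\sum_iz_iT_i^{(s)}$, where $|z_i|\le1/2$ when $k_i=s$, and let $A=\max\{|z_i|:c_i\le s\le k_i\}$. Then $b(P_\Gamma\kappa)\ge c\min(1,A)$ for some $\Gamma$ in the set.
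\end{lemma}

\begin{proof}
Choose finitely many primitive systems whose $\chi_{[s]}$ generate the same abelian group as those of all primitive systems. Only the indices with $c_i\le s\le k_i$ contribute to $P_\Gamma\kappa$, and those with $k_i=s$ contribute constants.

If all $P_\Gamma\kappa$ are constant, then $\kappa$ is congruent to an order function by Lemma~\ref{Ltest}(a), and (R2) gives $z_i=0$ for $c_i\le s<k_i$. So the non-constant parts of the $P_\Gamma\kappa$ depend linearly and injectively on these $z_i$. This proves the bound for large $A$. Together with (R3), it also shows that $\max_\Gamma b(P_\Gamma\kappa)>0$ whenever $A>0$. The linear map $z\mapsto(P_\Gamma\kappa)_\Gamma$ is thus injective on the contributing coordinates, which proves the bound for small $A$. The intermediate range follows by compactness.
\end{proof}

For signed measures $\xi_i$ we write $\kappa(\xi_1,\dots,\xi_s)=\int\kappa\dd(\xi_1\otimes\dots\otimes\xi_s)$. The proof of the next lemma compares a random sum with a compound Poisson sum, in the spirit of Hal\'asz \cite{Halasz}.

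\begin{lemma}\label{Lmulti}
Fix $s$, $q$, a primitive system $\Gamma$ on $[s]$, and $\eta_0>0$. Let $\kappa$ be a canonical kernel of degree at most $q$ in each coordinate, with $b(P_\Gamma\kappa)\ge\eta_0\alpha$, where $0<\alpha\le1$. Let each of $\xi_1,\dots,\xi_s$ be a fixed, finitely supported signed measure in general position, plus at least $M$ terms $\delta_W-\delta_{W'}$, where all these points are independent and uniform. If $N\ge1$ is an integer and $M\ge CN^{4q+3}\alpha^{-2/s}$, then
\[
 |\E\ee(\kappa(\xi_1,\dots,\xi_s))|\le e^{-cN}.
\]
The constants depend only on $s,q,\Gamma,\eta_0$.
\end{lemma}

\begin{proof}
For $s=1$ we have $\sup|\kappa(w)-\kappa(w')|\ge\sup|\kappa|\ge c\alpha$. Then \eqref{poly} gives $|\E\ee(\kappa(W))|^2\le1-c\alpha^2$, and the claim follows. Assume that $s\ge2$, and write $P=P_\Gamma\kappa$.

\emph{Step 1: diagonalizing $\kappa$.} Form the direct sum of $N$ copies of $\Gamma$, and replace its points by the corresponding cells of a $|\Gamma|N\times|\Gamma|N$ grid on $Q$. Let $h=1/(|\Gamma|N(q+1))$. For almost every $z\in Q$, the lattice $z+h\Z^2$ meets each cell in a $(q+1)\times(q+1)$ array. Lagrange interpolation gives a signed measure on this array whose integral of any polynomial $p$, of degree at most $q$ in each coordinate, is $p(z)$. Its weights are $O(N^{2q})$. They are integers, because the Lagrange polynomials for consecutive integers are integer-valued.

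Let $\nu_{i,l}(z)$ be the sum of these measures over the cells of colour $i$ in the $l$th copy, each multiplied by its sign. On a product of distinct cells, $\kappa$ is given by one polynomial $\kappa_\gamma$. Since $\Gamma$ is primitive,
\begin{equation}\label{diag}
 \kappa\bigl(\nu_{1,l_1}(z_1),\dots,\nu_{s,l_s}(z_s)\bigr)=
 \begin{cases}P(z_1,\dots,z_s)&\text{if }l_1=\dots=l_s,\\0&\text{otherwise.}\end{cases}
\end{equation}
Indeed, the labelled patterns that arise add up to the ordered product of the $\chi_J$, where $J$ runs over the non-empty fibres of $i\mapsto l_i$. Also, $\nu_{i,l}(z)$ has total mass $0$, because $\chi_{\{i\}}=0$.

\emph{Step 2: comparison.} Let $1\le L\le C\alpha^{-2/s}$. Let $\zeta_{i,l}$ be independent sums of a Poisson$(L)$ number of terms $\pm\delta_z$, with uniform $z$ and fair signs. Put $\tilde\xi_i=\sum_l\int\nu_{i,l}(z)\dd\zeta_{i,l}(z)$.

For a bounded real function $\psi$ on $Q$, let $\eta=1-|\E\ee(\psi(W))|^2$. There is a real $\beta$ with $\E|\ee(\psi(W))-\ee(\beta)|^2\le2\eta$. If $\nu=\sum_jm_j\delta_{Z_j}$ with integers $m_j$ of sum $0$, then
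\[
 |\ee(\nu(\psi))-1|\le\sum_j|m_j|\,|\ee(\psi(Z_j))-\ee(\beta)| .
\]
For uniform $z$, each of the boundedly many atoms of $\nu_{i,l}(z)$ is uniform on a square of side $h$. Hence $\E(1-\cos2\pi\nu_{i,l}(z)(\psi))\le CN^{4q+2}\eta$. By the compound Poisson formula and the assumption on $M$,
\[
 \E\ee(\tilde\xi_i(\psi))\ge\exp(-CLN^{4q+3}\eta)\ge(1-\eta)^M\ge|\E\ee(\xi_i(\psi))| .
\]
Apply this for $i=1,\dots,s$ in turn, each time conditioning on the other $s-1$ measures. With \eqref{diag}, we get
\[
 |\E\ee(\kappa(\xi_1,\dots,\xi_s))|\le\E\ee(\kappa(\tilde\xi_1,\dots,\tilde\xi_s))=(\E\cos2\pi F)^N,
\]
where $F=P(\zeta_{1,1},\dots,\zeta_{s,1})$. The last expectation is non-negative, by the Poisson formula.

\emph{Step 3: choosing $L$.} Subtracting an integer from $P$ changes $F$ by an integer, so assume that $\sup|P|=b(P)=:b$. Let $\varepsilon$ be a small constant. If $b\ge\varepsilon$, take $L=1$. With probability $e^{-s}$, each $\zeta_{i,1}$ has exactly one term, and \eqref{poly} gives $\E\cos2\pi F\le1-c$. If $b<\varepsilon$, take $L=(\varepsilon/b)^{2/s}$. Then
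\[
 \E F^2=L^s\int P^2\ge c\varepsilon^2,\qquad \E F^4\le b^4(3L^2+L)^s\le4^s\varepsilon^4,
\]
with $c$ independent of $\varepsilon$. For $\varepsilon$ small enough, $\E\cos2\pi F$ is again bounded away from $1$.
\end{proof}

\subsection{Large frequencies}

\begin{proposition}\label{Plarge}
Fix $0<\delta<1/2$ and $K>0$. Then $\varphi_n(t)=O(n^{-K})$, uniformly for $t$ with $\max_i|t_i|\ge n^\delta$ and $|t_i|\le n^{a_i}/2$ for all $i$.
\end{proposition}

\begin{proof}
Put $\theta_i=t_in^{-a_i}$ and $\Phi=\sum_i\theta_iY_i$. Write $|\theta_i|n^{k_i}=n^{u_i}$, so that $-\infty\le u_i<k_i$. Let $k=\max k_i$ and $\gamma=\delta/k$, and define
\[
 v(s)=\max_i\bigl(u_i-\tfrac12\max(c_i,s)\bigr).
\]
Then $v(1)\ge\delta$. Let $s\ge1$ be least such that
\begin{equation}\label{choice}
 v(s+1)\le\min(v(s),s/2)-\gamma .
\end{equation}
The value $k$ satisfies \eqref{choice}, so $s\le k$. The failure of \eqref{choice} at $1,\dots,s-1$ gives $v(s)\ge\delta-(s-1)\gamma\ge\gamma$.

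Let $i$ attain the maximum in $v(s)$. Then $c_i\le s$, since $v(s+1)<v(s)$. Also $k_i\ge s$. Otherwise we would have $v(s-1)\ge v(s)+\frac12$ and $v(s)\le\frac{s-1}2-\frac12$, so that $s-1$ would satisfy \eqref{choice}. Put
\[
 \kappa=\sum_j\theta_jn^{k_j-s}T_j^{(s)},\qquad \alpha=\min(1,n^{v(s)-s/2}),\qquad M=\lfloor n^{\gamma/s}\alpha^{-2/s}\rfloor .
\]
The $i$th coefficient of $\kappa$ has absolute value $n^{v(s)-s/2}$. So Lemma~\ref{Lsep} gives $b(P_\Gamma\kappa)\ge c\alpha$ for some $\Gamma$ in a fixed finite set. Since $\alpha\ge n^{\gamma-s/2}$, we have $M\le n^{1-\gamma/s}$.

Choose $s$ disjoint groups of $M$ indices, and independent copies $W'_j$ of the $W_j$. For $\omega\in\{0,1\}^s$, let $W^\omega$ use the copies in the groups $l$ with $\omega_l=1$. Put $\square\Phi=\sum_\omega(-1)^{|\omega|}\Phi(W^\omega)$. Applying the Cauchy--Schwarz inequality $s$ times gives
\[
 |\varphi_n(t)|^{2^s}\le\E\ee(\square\Phi).
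\]
The operator $\square$ annihilates $h(W_I)$ unless $I$ meets every group. By \eqref{rep}, we can thus write $\square\Phi=F+R$. Here $F=\kappa(\xi_1,\dots,\xi_s)$, where $\xi_l=\sum(\delta_{W_j}-\delta_{W'_j})$ over the $l$th group. The remainder $R$ comes from the terms $h_{r,\ell}$ with $r\ge s$ and $(r,\ell)\ne(s,s)$.

Such a term of $Y_j$ has $\ell-r/2\ge\frac12\max(c_j,s+1)$. By \eqref{moment}, its contribution to $R$ has $L^p$ norm $O((M/n)^{s/2}n^{u_j-\ell+r/2})$. Hence \eqref{choice} gives
\[
 \|R\|_p\le C(M/n)^{s/2}n^{v(s+1)}\le CM^{s/2}\alpha n^{-\gamma}\le Cn^{-\gamma/2}.
\]
For every fixed $p$, it follows that
\[
 \E\ee(F+R)=\sum_{j<p}\frac{(2\pi\mathrm i)^j}{j!}\E\bigl[R^j\ee(F)\bigr]+O(n^{-p\gamma/2}).
\]
Each $R^j$ is a sum of $n^{O(1)}$ terms. Each term is bounded by $n^{O(1)}$ and depends on $O(1)$ of the pairs $(W_l,W'_l)$. Condition on those pairs. At least $M/2$ pairs remain in every group, so Lemma~\ref{Lmulti} applies with $N$ a small power of $n$. The sum over $j<p$ is therefore $O(\exp(-n^c))$. Since $p$ is arbitrary, the proposition follows.
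\end{proof}

\subsection{Fourier inversion}

\begin{proposition}\label{Plocal}
The vector $V$ has a density $\rho$ in the Schwartz class. Suppose further that $X=(X_1,\dots,X_d)$ is a random vector in $\Z^d$ and that $Y_i=X_i-R_i(n;X_1,\dots,X_{i-1})$ for some functions $R_i$. Put
\begin{equation}\label{vn}
 v_n(m)=\bigl(n^{-a_i}(m_i-R_i(n;m_1,\dots,m_{i-1}))\bigr)_{i=1}^d.
\end{equation}
Then $n^D\PP(X=m)=\rho(v_n(m))+O(n^{-1/2})$, uniformly in $m\in\Z^d$.
\end{proposition}

\begin{proof}
Let $\varphi(t)=\E\ee(t\cdot V)$, and let $|t|$ be the maximum norm. Lemma~\ref{Lsmall} gives a function $\varphi_1$, of at most polynomial growth, such that
\begin{equation}\label{edge}
 \varphi_n(t)=\varphi(t)+n^{-1/2}\varphi_1(t)+O\bigl((1+|t|)^8/n\bigr).
\end{equation}
Fix $\delta<1/4$. For large $|t|$, take $n=\lfloor|t|^{1/\delta}/4\rfloor$. Proposition~\ref{Plarge} applies to both $\varphi_n(t)$ and $\varphi_{4n}(t)$. Solving the two instances of \eqref{edge} gives
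\[
 |\varphi(t)|+|\varphi_1(t)|=O\bigl(|t|^{8-1/(2\delta)}\bigr).
\]
As $\delta$ is arbitrary, both functions decay faster than any power. All derivatives of $\varphi$ are bounded, since $V$ has all moments. By interpolation they decay rapidly too, so $\varphi$ and $\rho$ are Schwartz functions.

If $X\ne m$ and $i$ is the first index with $X_i\ne m_i$, then $n^{a_i}(V_n-v_n(m))_i$ is a non-zero integer. Therefore
\[
 n^D\PP(X=m)=\int_{|t_i|\le n^{a_i}/2}\varphi_n(t)\,\ee(-t\cdot v_n(m))\dd t .
\]
Compare this with the inversion formula for $\rho(v_n(m))$, and take $\delta=1/(2d+16)$. By \eqref{edge} and the integrability of $\varphi_1$, the region $|t|\le n^\delta$ contributes $O(n^{-1/2})$ to the difference. The rest contributes $O(n^{-1})$, by Proposition~\ref{Plarge} and the decay of $\varphi$.
\end{proof}

\section{Joint local limits for multiple patterns}\label{Slocal}

Recall that $\sigma_1,\dots,\sigma_d$ are the Lyndon permutations of lengths $2,\dots,k$, and that their counts determine the $k$-profile of $\pi\in\SG_n$.

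\begin{theorem}\label{Tmain}
For every $k\ge2$ there are integers $1\le c_i\le|\sigma_i|$, polynomials $R_i$ in $n,n^{-1}$ and $m_1,\dots,m_{i-1}$, and a probability density $\rho$ in the Schwartz class on $\R^d$, such that
\[
 \sup_{m\in\Z^d}\Bigl|\,n^{D_k}\,\PP\bigl(X_{\sigma_1}=m_1,\dots,X_{\sigma_d}=m_d\bigr)-\rho(v_n(m))\Bigr|=O(n^{-1/2}).
\]
Here $a_i=|\sigma_i|-c_i/2$, $D_k=\sum_ia_i$, and $v_n$ is given by \eqref{vn}. The function $\rho$ is the joint density of variables $V_1,\dots,V_d$, where $V_i$ is a sum of Wiener--It\^o integrals of highest order $c_i$.
\end{theorem}

We make two comments before the proof. First, every point of $\R^d$ is within $o(1)$ of $v_n(\Z^d)$. The most likely $k$-profile therefore has probability $(\max\rho+o(1))\,n^{-D_k}$, and $D_k$ does not depend on any choices. Second, for large $n$, every integer vector $m$ with $v_n(m)$ in a fixed compact subset of $\{\rho>0\}$ is attained by a permutation. In particular, the Lyndon counts satisfy no congruences.

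\begin{proof}[Proof of Theorem~\ref{Tmain}]
Take $T_i$ from Proposition~\ref{Pcoord}, and put $Y_i=n^{|\sigma_i|}T_i(\mu_\pi)$. By Lemma~\ref{Lrep}, $Y_i$ represents $T_i$ with weight $|\sigma_i|$. Sorting the samples from $\mu_\pi$ by the segments that they use shows that $n^{|\sigma|}p_\sigma(\mu_\pi)$ is $X_\sigma$ plus a fixed linear combination of counts of shorter patterns. By \eqref{tri} and Vargas's theorem, $Y_i-X_{\sigma_i}$ is thus a polynomial in $n$, $n^{-1}$ and the earlier Lyndon counts. Now apply Proposition~\ref{Plocal}.
\end{proof}

\begin{remark}\label{Rrank}
The exponent can be computed by linear algebra. Let $r_{k,s}$ be the dimension of the span of the kernels $p_\sigma^{(s)}$, $|\sigma|\le k$, modulo decomposable kernels. The $T_i$ generate $\cB_k$, so the proof of Proposition~\ref{Pcoord} gives $r_{k,s}=\#\{i:c_i\le s\le|\sigma_i|\}$. Hence
\[
 D_k=\frac12\sum_{i=1}^d(|\sigma_i|-1)+\frac12\sum_{s=1}^kr_{k,s}.
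\]
The number of indices with $c_i=1$ is $r_{k,1}$, which equals $(k-1)^2$ by \cite{JNZ}.
\end{remark}

For $\sigma\in\SG_k$, the first kernel $G_\sigma=p_\sigma^{(1)}$ was computed in \cite{JNZ}. With $g_{k,i}(x)=\binom{k-1}{i-1}x^{i-1}(1-x)^{k-i}$, it is
\[
 G_\sigma(x,y)=\frac1{(k-1)!^2}\Bigl(\sum_{i=1}^kg_{k,i}(x)\,g_{k,\sigma(i)}(y)-\frac1k\Bigr).
\]
The $g_{k,j}(y)$ are linearly independent, so for $k\ge2$ the degree of $G_\sigma$ in $x$ is exactly $k-1$.

\begin{theorem}\label{Tnormal}
Let $\tau_1,\dots,\tau_d$ be arbitrary patterns of distinct lengths $k_i\ge2$. Let $\phi$ be the centred normal density with the non-singular covariance matrix $(\int G_{\tau_i}G_{\tau_j}\dd\lambda)_{i,j}$. Then, uniformly in $m\in\Z^d$,
\[
 n^{\sum_i(k_i-1/2)}\,\PP(X_{\tau_i}=m_i\text{ for all }i)
 =\phi\Bigl(\Bigl(\frac{m_i-\E X_{\tau_i}}{n^{k_i-1/2}}\Bigr)_{i=1}^d\Bigr)+O(n^{-1/2}).
\]
In particular, every pattern of length at least $2$ satisfies a local central limit theorem.
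\end{theorem}

\begin{proof}
Take $T_i=p_{\tau_i}-p_{\tau_i}(\lambda)$, which has order $1$. Condition (R1) is clear, and (R3) follows from Lemma~\ref{Ltest}(c). A non-trivial combination of the $G_{\tau_i}$ with $k_i>s$ has degree at least $s$ in $x$, since their degrees are distinct. So (R2) follows from Lemma~\ref{Ljump}(b). By \eqref{linear}, Proposition~\ref{Plocal} applies to $Y_i=X_{\tau_i}-\E X_{\tau_i}$, and $V_i=I_1(G_{\tau_i})$.
\end{proof}

\begin{remark}
The error in Theorem~\ref{Tnormal} cannot in general be improved. Suppose that it were $o(n^{-1/2})$ for the pattern $123$. Taking Riemann sums, we would get $\Lambda(F)=0$ in Lemma~\ref{Lsmall} for all smooth $F$ with compact support. By truncation, the same would hold for $F(x)=x^3$. But the third central moment of $X_{123}$ is asymptotic to $1437n^7/6350400$ \cite[Section 3.1]{JNZ}, so $\Lambda(x^3)\ne0$.
\end{remark}

\begin{example}
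A non-singular covariance matrix is not by itself enough for the conclusion of Theorem~\ref{Tnormal}. Counting the inversions inside triples gives
\begin{equation}\label{inv}
 (n-2)X_{21}=X_{132}+X_{213}+2X_{231}+2X_{312}+3X_{321}.
\end{equation}
If $n\equiv2\pmod 3$, the counts of $132,213,231,312$ therefore satisfy a congruence modulo $3$, although their limiting covariance matrix in \cite{JNZ} is non-singular. Theorem~\ref{Tmain} accounts for all effects of this kind.
\end{example}

\begin{example}
Let $k=3$. Take for $Y_1,\dots,Y_4$ the centred counts of $21,132,231,312$, and let
\[
 Y_5=\frac14\sum_{\sigma\in\SG_3}\operatorname{sgn}(\sigma)X_\sigma
 =X_{321}+X_{231}+X_{312}-\frac{n-2}2X_{21}+\frac14\binom n3 .
\]
By \eqref{linear}, these statistics represent a family of the form \eqref{tri}. The first four leading kernels are a basis of the four-dimensional space $E\otimes E$, where $E$ consists of the polynomials of degree at most $2$ with integral $0$. This follows from \eqref{inv} and the description of the linear relations in \cite{JNZ}. The fifth has order $2$ and equals
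\[
 g=\tfrac14\,u(x_2-x_1)\,u(y_2-y_1),\qquad u(x)=\operatorname{sgn}x-2x .
\]
It is not a polynomial, so it is not decomposable. The family is therefore regular, and $D_3=\frac32+3\cdot\frac52+2=11$. The limit $V_5=I_2(g)/2$ is one quarter of the non-normal limit found in \cite[Remark 4.7]{JNZ}.

A permutation is \emph{$3$-balanced} if its six counts of length $3$ are equal. By \eqref{inv}, this means exactly that $Y_1=\dots=Y_5=0$. The corresponding vector $m$ is integral when $\frac12\binom n2$ and $\frac16\binom n3$ are integers. For these $n$, Proposition~\ref{Plocal} shows that the number of $3$-balanced permutations is
\[
 \bigl(\rho(0)+O(n^{-1/2})\bigr)\,n!\,n^{-11}.
\]

We check that $\rho(0)>0$. Regard $g$ as a symmetric operator on $L^2(Q)$, and let $\tilde g$ be its compression to $(E\otimes E)^\perp$. The trace of $g$ on $E\otimes E$ is $0$, because $u$ is odd. Decomposing the noise along $E\otimes E$ shows that the conditional law of $V_5$ given $V_1,\dots,V_4$ is weakly continuous, and that at the origin it is the law of $I_2(\tilde g)/2$. The reflection $x\mapsto1-x$ preserves $E\otimes E$ and changes the sign of $g$. So the non-zero eigenvalues of $\tilde g$ come in pairs $\pm\beta_j$, and the conditional characteristic function is $\prod_j(1+4\pi^2\beta_j^2t^2)^{-1/2}$. This is positive, and $\rho(0)$ is its integral multiplied by the normal density of $(V_1,\dots,V_4)$ at $0$.
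\end{example}

\section{Conclusion}\label{Sconcl}

We have found the point probabilities of the whole $k$-profile of a random permutation, for every fixed $k$. In particular, this gives the asymptotic number of permutations with any given typical profile.

Two natural questions remain. We have expressed $D_k$ through the ranks in Remark~\ref{Rrank}, but we have no closed formula for it. We also do not describe the set where $\rho>0$. The lower bounds on imbalance in \cite{BLL} suggest that for $k\ge4$ this set is not all of $\R^d$, and it would be interesting to know its boundary.

\begin{thebibliography}{99}
\bibitem{BLL} G. Beniamini, N. Lavee and N. Linial, How balanced can permutations be? arXiv:2306.16954.
\bibitem{Berk} R. Berkowitz, A local limit theorem for cliques in $G(n,p)$. arXiv:1811.03527.
\bibitem{Bona} M. B\'ona, The copies of any permutation pattern are asymptotically normal. arXiv:0712.2792.
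\bibitem{CJZ} E. R. Canfield, S. Janson and D. Zeilberger, The Mahonian probability distribution on words is asymptotically normal. \emph{Adv. Appl. Math.} 46 (2011), 109--124.
\bibitem{EZ} C. Even-Zohar, Patterns in random permutations. \emph{Combinatorica} 40 (2020), 775--804.
\bibitem{GKMP} F. Garbe, D. Kr\'al', A. Malekshahian and R. Penaguiao, The dimension of the feasible region of pattern densities. arXiv:2309.10203.
\bibitem{Gotze} F. G\"otze, Asymptotic expansions in functional limit theorems. \emph{J. Multivariate Anal.} 16 (1985), 1--20.
\bibitem{Halasz} G. Hal\'asz, Estimates for the concentration function of combinatorial number theory and probability. \emph{Period. Math. Hungar.} 8 (1977), 197--211.
\bibitem{Hofer} L. Hofer, A central limit theorem for vincular permutation patterns. \emph{Discrete Math. Theor. Comput. Sci.} 19 (2018), no.~2.
\bibitem{Janson} S. Janson, \emph{Gaussian Hilbert Spaces}. Cambridge University Press, 1997.
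\bibitem{JNZ} S. Janson, B. Nakamura and D. Zeilberger, On the asymptotic statistics of the number of occurrences of multiple permutation patterns. \emph{J. Comb.} 6 (2015), 117--143. arXiv:1312.3955.
\bibitem{Reut} C. Reutenauer, \emph{Free Lie Algebras}. Oxford University Press, 1993.
\bibitem{SS} A. Sah and M. Sawhney, Local limit theorems for subgraph counts. arXiv:2006.11369.
\bibitem{SSZ} A. Sah, M. Sawhney and D. G. Zhu, Local limit theorem for joint subgraph counts. arXiv:2412.09535.
\bibitem{Schein} H. Schein, Microscopic probabilities for $U$-statistics and almost-balanced permutations. arXiv:2611.25820.
\bibitem{Stein} E. M. Stein, \emph{Harmonic Analysis}. Princeton University Press, 1993.
\bibitem{Vargas} Y. Vargas, Hopf algebra of permutation pattern functions. \emph{Proceedings of FPSAC 2014}; hal-01207565.
\end{thebibliography}
\end{document}
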